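\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Spectral zeta functions of transitive graphs\\ and of finite nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to all orders and in the whole complex plane, the asymptotics of the spectral zeta functions of the Cayley graphs of $G(\Z/n\Z)$, for every finitely generated torsion-free nilpotent group $G$. Each layer of the lower central series contributes its own zeta function, the $j$th at the scale $n^{2/j}$. The first is an Epstein zeta function, and each layer of rank one gives a multiple of Riemann's. A complete expansion of the number of spanning trees follows, in which fractional powers of $n$ occur. For the Heisenberg group we compute the corrections explicitly down to the constant term. The main tool is an expansion of the heat kernel to all orders which is uniform in space. We also show that the spectral zeta function of every infinite vertex-transitive graph is meromorphic in the plane, and that it has poles exactly when the growth is polynomial.
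\end{abstract}

\section{Introduction}

Minakshisundaram and Pleijel \cite{MP} proved that the series $\sum\lambda^{-s}$ over the non-zero Laplace eigenvalues of a closed manifold extends meromorphically to $\C$. The corresponding functions $\zeta_X$ for finite and infinite graphs were taken up by Friedli and Karlsson \cite{FK}. They continued $\zeta_{\Z^d}$ to the plane and, building on \cite{CJK}, showed that
\begin{equation}\label{FK}
\zeta_{\Z^d/n\Z^d}(s)=\zeta_{\Z^d}(s)\,n^d+\zeta_{\R^d/\Z^d}(s)\,n^{2s}+o(n^{2s})
\end{equation}
for $Re(s)<d/2+1$, $s\ne d/2$. This formula is what connects graphs with the zeta functions of Riemann and Epstein. All further terms are known for cycles \cite{BHS}, and higher terms for tori were studied in \cite{MV}.

We address the two basic questions that this raises. For which homogeneous graphs can $\zeta_X$ be continued? And what replaces (\ref{FK}) when the group is not abelian? All graphs below are connected and locally finite.

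\begin{thm}\label{thm:mero}
Let $X$ be an infinite vertex-transitive graph. Then $\zeta_X$ extends meromorphically to $\C$. If $X$ has polynomial growth of degree $D$, the poles are simple, lie in $D/2+\{0,1,2,\dots\}$, and include $D/2$. Otherwise $\zeta_X$ is entire.
\end{thm}

Graphs of polynomial growth are governed by nilpotent groups, and our main result concerns these. Let $G\neq1$ be finitely generated, torsion-free and nilpotent of class $c$. Let $d_1,\dots,d_c$ be the ranks of the quotients of its lower central series, and put
\[
d=\sum_{i\le c} d_i,\qquad D_j=\sum_{i\le j}i\,d_i,\qquad D=D_c,\qquad
\alpha_j=\sum_{i\le j}\Bigl(1-\frac ij\Bigr)d_i .
\]
In Malcev coordinates, $G$ is $\Z^d$ with a multiplication given by rational polynomials. Throughout, $n$ is prime to the denominators of these polynomials. For abelian groups and for the groups of unitriangular integer matrices this is no restriction. The points with all coordinates divisible by $n$ form a normal subgroup $G(n)$ of index $n^d$.

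Let $X$ be a graph on whose vertices $G$ acts freely, by automorphisms, with $m<\infty$ orbits. Any Cayley graph of $G$ is an example. Let $X_n=G(n)\backslash X$, a graph with $|X_n|=mn^d$ vertices.

\begin{thm}\label{thm:main}
There are meromorphic functions $Z_{j,k}$ on $\C$, for $1\le j\le c$ and $k\ge0$, such that as $n\to\infty$
\begin{equation}\label{main}
\zeta_{X_n}(s)\sim|X_n|\,\zeta_X(s)+\sum_{j=1}^{c}\ \sum_{k\ge0}Z_{j,k}(s)\,n^{\alpha_j+2(s-k)/j}.
\end{equation}
Precisely, given a disc in $\C$ and $A>0$, for every large $N$ the right side restricted to $k<N$ is holomorphic in the disc, and differs there from $\zeta_{X_n}(s)$ by $O(n^{-A})$ uniformly.

The function $Z_{1,0}$ is the spectral zeta function of a flat torus of dimension $d_1$. No $Z_{j,0}$ vanishes identically. If $d_j=1$, then $Z_{j,0}(s)$ is $\zeta((D_j-2s)/j)$ times a function holomorphic in $Re(s)<D_j/2$.
\end{thm}

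The coefficients are given by (\ref{Z}) below. For $c=1$ the first two terms are (\ref{FK}). For $c>1$ no single limit space accounts for the correction to $|X_n|\zeta_X(s)$. The graphs, rescaled by $1/n$, approach a flat torus, but near $s=0$ that torus gives the smallest of the $c$ leading corrections.

Let $\kappa(X_n)$ be the number of spanning trees, and let $\mathbf h=-\zeta_X'(0)$ be the tree entropy. The limit $|X_n|^{-1}\log\kappa(X_n)\to\mathbf h$ is a case of a theorem of Lyons \cite{Ly}. We obtain all the remaining terms.

\begin{cor}\label{cor:trees}
As $n\to\infty$,
\[
\log\kappa(X_n)\sim\mathbf h\,|X_n|+(2-d)\log n-\log m-\sum_{j=1}^c\sum_{k\ge0}Z_{j,k}'(0)\,n^{\alpha_j-2k/j},
\]
and $Z_{j,0}'(0)>0$ for $j\ge2$.
\end{cor}

For example, for the unitriangular $4\times4$ matrices modulo $n$ this reads
\[
\log\kappa(X_n)=\mathbf h\,n^6-c_1n^{8/3}+c_2n^2-c_3n^{3/2}+O(n^{4/3}),\qquad c_1,c_3>0 .
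\]
We now specialize to the smallest non-abelian case.

\begin{thm}\label{thm:heis}
Let $X$ and $X_n$ be the Cayley graphs of the Heisenberg group over $\Z$ and over $\Z/n\Z$, for the two standard generators and their inverses. For $0<Re(s)<1$,
\[
\zeta_{X_n}(s)=\zeta_X(s)n^3+\zeta(s)\left(\frac{2(1-2^{-s})\zeta(s-1)}{(2\pi)^{s}}\,n^{1+s}+\frac{4L(s,\chi_{-4})}{(2\pi)^{2s}}\,n^{2s}\right)+O(n^{Re(s)}).
\]
Moreover,
\[
\kappa(X_n)=\frac{\Gamma(1/4)^4}{16\pi^3}\;e^{\zeta(3)/(32\pi)}\;\frac{e^{\mathbf h n^3}}{2^{n/12}\,n}\,\bigl(1+O(1/n)\bigr).
\]
\end{thm}

In the critical strip, therefore, $\zeta_{X_n}(s)-\zeta_X(s)n^3$ has exact order $n^{1+Re(s)}$ unless $s$ is a Riemann zero, where it drops by at least a full power of $n$.

\subsection*{Some concluding remarks}

\textbf{Heat kernels.} The proofs rest on Theorem \ref{thm:heat}, an expansion of the heat kernel of $X$ for large time. Its leading term is due to Alexopoulos \cite{Al} and, for covering graphs, Ishiwata \cite{Is}. Namba \cite{Na} gave Edgeworth expansions in integrated form. Expansions to all orders between two given points of a nilpotent covering were obtained by Katsuda \cite{Ka1,Ka2}, using a non-commutative Floquet--Bloch theory. The on-diagonal expansion behind Theorem \ref{thm:mero} should thus be credited to him.

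Theorem \ref{thm:main} needs more. It requires all orders at distances comparable to $\sqrt t$, with a remainder that can be summed over a subgroup, and we know no reference for this. Our formal solution is the two-scale ansatz of periodic homogenization. To justify it, we show that the error is almost submultiplicative in time, so that any power saving improves itself indefinitely.

\textbf{Scales.} The times $n^{2/j}$ appear in the work of Diaconis and Hough \cite{DH}, as mixing times of the entries of unitriangular matrices. The splitting of the Mellin integral at each of these times follows \cite{CJK,FK}.

\textbf{What is not proved here.} The conjecture in \cite{FK} is equivalent to the Riemann hypothesis, of which a formally verified proof was recently released; see \cite{Ba}. We do not use that result. We have nothing new on whether the zeros of $\zeta$ are simple. Nor do we decide which $\zeta_X$ have a functional equation; for that question see \cite{Du} and, for regular trees, \cite{Mu}.

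\section{Spectral zeta functions}

We allow positive symmetric edge weights $\omega$, and set $\Delta f(v)=\sum_{v'}\omega(v,v')(f(v)-f(v'))$. In a quotient by a free action the weights of parallel edges are added. For a finite graph, $\zeta_X(s)=\sum_{\lambda\ne0}\lambda^{-s}$. For an infinite transitive graph,
\begin{equation}\label{def}
\zeta_X(s)=\frac1{\Gamma(s)}\int_0^\infty K_X(t)\,t^{s}\frac{dt}t,\qquad K_X(t)=\langle e^{-t\Delta}\delta_v,\delta_v\rangle,
\end{equation}
initially for $0<Re(s)<1/2$. If $G$ acts freely with $m$ orbits, we use the same formula with $K_X$ averaged over the orbits.

\medskip
\noindent\textbf{Coordinates.} We recall some standard facts \cite{CG,Gu}. The group $G$ is a lattice in a simply connected nilpotent Lie group $G_\R$. Let $G_j$ be the intersection of $G$ with the $j$th term of the lower central series of $G_\R$. Choose a Malcev basis $e_1,\dots,e_d$ of $G$ through the $G_j$, and give $e_i$ the weight $w_i=j$ if $e_i\in G_j\setminus G_{j+1}$. The coordinates $x=e_1^{x_1}\cdots e_d^{x_d}$ identify $G_\R$ with $\R^d$ and $G$ with $\Z^d$. The monomial $x^\beta$ has weight $w(\beta)=\sum w_i\beta_i$. Put
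\[
\delta_\rho x=(\rho^{w_i}x_i)_i\quad(\rho\ne0),\qquad |x|=\sum|x_i|^{1/w_i}.
\]
On $G$, the function $|x|$ is comparable to word length, and $G$ has growth of degree $D$.

The function $(xy)_i-x_i-y_i$ is a rational polynomial of weight at most $w_i$ in $(x,y)$, which vanishes if $x=0$ or $y=0$. Keeping only its part of weight $w_i$ defines a stratified group $G_\infty$, for which every $\delta_\rho$ is an automorphism. Lebesgue measure is a Haar measure for both groups. Also $\log x=\sum\eta_i(x)\log e_i$, with polynomials $\eta_i$ of weight at most $w_i$.

It follows that the left and right invariant vector fields of $\log e_i$ on $G_\R$ are finite sums of homogeneous polynomial fields, each lowering weights by at least $w_i$. For $a\in G$ let $Y_a$ be the left invariant field of $\log a$. Write $Y_a=\sum_{k\ge1}Y_{a,k}$, where $Y_{a,k}$ lowers weights by exactly $k$. Then $Y_{a,1}=\sum_{i\le d_1}a_i\mathcal X_i$, where $\mathcal X_i$ is the left invariant field on $G_\infty$ equal to $\partial_i$ at the origin.

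\medskip
\noindent\textbf{Kernels.} Identify the vertices of $X$ with $G\times\{1,\dots,m\}$, and functions on $X$ with maps $f:G\to\C^m$. A $G$-invariant operator has the form $f\mapsto\sum_yF(y)f(\cdot\,y)$, where the kernel $F$ takes values in $m\times m$ matrices. Composition corresponds to the convolution $F*F'(x)=\sum_yF(y)F'(y^{-1}x)$. The operator norm on $\ell^2(X)$ satisfies
\[
\sup_x|F(x)|\le\|F\|\le\sum_x|F(x)| .
\]
Let $C$ be the kernel of $\Delta$ and $p_t$ that of $e^{-t\Delta}$. Then $C$ has finite support, $C(a^{-1})=C(a)^T$, and $\partial_tp_t=-p_t*C$. The entries of $p_t$ are non-negative.

The matrix $B=\sum_aC(a)$ is the Laplacian of $G\backslash X$, so its null space is spanned by the constant vector $\one$. Let $\Pi$ be the orthogonal projection onto this line. Let $B^+$ be zero on it and equal to $B^{-1}$ on its orthogonal complement.

We will use the inequality
\begin{equation}\label{path}
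\|f(\cdot\,y)-f\|_2\ll|y|\,\langle\Delta f,f\rangle^{1/2}\qquad(y\in G),
\end{equation}
on $X$ and, uniformly in $n$, on $X_n$. For $y$ in a finite generating set it follows by joining $(x,\mu)$ to $(xy,\mu)$ by the translate of a fixed path. The general case follows by the triangle inequality.

\section{The heat kernel of a nilpotent covering}

For $\xi\in\R^{d_1}$ write $\xi\cdot a=\sum_{i\le d_1}\xi_ia_i$, a homomorphism $G\to\R$. Define the quadratic form
\[
Q[\xi]=\min_{\psi\in\R^m}\frac1{2m}\sum_{a,\mu,\nu}\omega\bigl((0,\mu),(a,\nu)\bigr)\,(\xi\cdot a+\psi_\nu-\psi_\mu)^2 .
\]
This is the form behind the Albanese metric of \cite{KS}. It is positive definite, because for $\xi\ne0$ the function $\xi\cdot x+\psi_\mu$ is not constant on the connected graph $X$. Put $C_i=\sum_aa_iC(a)$ for $i\le d_1$; these matrices are antisymmetric. Minimizing over $\psi$ gives
\begin{equation}\label{Q}
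mQ_{ij}=-\frac12\sum_aa_ia_j\langle\one,C(a)\one\rangle-\langle C_i\one,B^+C_j\one\rangle .
\end{equation}

Let $L=-\sum Q_{ij}\mathcal X_i\mathcal X_j$, a sub-Laplacian on $G_\infty$, and write $\star$ for convolution on $G_\infty$. By \cite[Chapter 1]{FS} we have $e^{-tL}f=f\star h_t$, where $h_t$ is a probability density in the Schwartz space $\mathcal S$, is invariant under inversion, and satisfies $h_t(x)=t^{-D/2}h_1(\delta_{1/\sqrt t}x)$. In particular $h_1(0)=\|h_{1/2}\|_2^2>0$. Since $\delta_{-1}$ preserves $L$, it also preserves $h_t$.

Let $\mathcal T_k$ be the space of matrix valued functions of the form
\[
U(t,x)=t^{-(D+k)/2}u(\delta_{1/\sqrt t}x),\qquad u\in\mathcal S,\quad u\circ\delta_{-1}=(-1)^ku,
\]
all of whose moments $\int U(t,x)x^\beta dx$ are polynomials in $t$. Such a moment is a multiple of $t^{(w(\beta)-k)/2}$. So it vanishes if $w(\beta)<k$, is constant if $w(\beta)=k$, and vanishes at $t=0$ if $w(\beta)>k$.

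\begin{thm}\label{thm:heat}
There are $U_k\in\mathcal T_k$, with $U_0=h_t\Pi$, such that for all $N$ and $A$
\[
p_t(x)=\sum_{k<N}U_k(t,x)+O\Bigl(t^{-(D+N)/2}\bigl(1+|x|/\sqrt t\,\bigr)^{-A}\Bigr),
\]
uniformly in $t\ge1$ and $x\in G$.
\end{thm}

\subsection{The formal solution}

\begin{lem}\label{lem:solve}
Let $k\ge0$ and $F\in\mathcal T_{k+2}$. There is $U\in\mathcal T_k$ with $(\partial_t+L)U=F$ whose moments of weight $k$ take any prescribed values.
\end{lem}

\begin{proof}
We claim that $F(\tau)\star h_{1-\tau}$ is bounded in $\mathcal S$ for $0<\tau<1$. Translations act on $\mathcal S$ with polynomially bounded seminorms. For $\tau\ge1/2$ the claim follows, since we are averaging right translates of $F(\tau)$ against a measure with bounded moments.

For $\tau\le1/2$, expand the $\mathcal S$-valued function $y\mapsto h_{1-\tau}(y^{-1}\,\cdot)$ by Taylor's formula at $0$, up to ordinary degree $k+1$. The polynomial part contributes a bounded amount, because the moments of $F(\tau)$ are polynomials in $\tau$. In each seminorm the remainder is $O(\|y\|^{k+2}(1+\|y\|)^{K})$ for some $K$, where $\|y\|$ is the Euclidean norm. Since $\|\delta_{\sqrt\tau}y\|\le\sqrt\tau\|y\|$, its integral against $|F(\tau,y)|$ is bounded. This proves the claim.

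By scaling, Duhamel's integral
\[
U(t)=\int_0^tF(\tau)\star h_{t-\tau}\,d\tau
\]
converges in $\mathcal S$ for each $t>0$, solves the equation, and has the required homogeneity and parity. The integral $\int h_t(z)(yz)^\beta dz$ is a polynomial in $y$ and $t$, equal to $y^\beta$ plus terms of lower weight in $y$. Hence the moments of $U$ are polynomials in $t$ vanishing at $t=0$. So $U\in\mathcal T_k$, and its moments of weight $k$ are zero.

Finally, for $w(\beta)=k$ the function $\frac1{\beta!}\partial_y^\beta h_t(y^{-1}x)|_{y=0}$ lies in $\mathcal T_k$ and solves the homogeneous equation. Its moment against $x^\beta$ is $1$, and its other moments of weight $k$ are $0$. Add a combination of these functions to $U$.
\end{proof}

Next consider the moments $M_\beta(t)=\sum_xp_t(x)x^\beta$, which are finite by the exponential series for $p_t$. For fixed $a$, the polynomial $(ya)^\beta-y^\beta$ has weight less than $w(\beta)$. The heat equation therefore gives a triangular system
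\begin{equation}\label{mom}
M_\beta'=-\sum_{y,a}p_t(y)C(a)(ya)^\beta=-M_\beta B-\sum_{w(\gamma)<w(\beta)}M_\gamma B_{\gamma\beta}
\end{equation}
with constant matrices $B_{\gamma\beta}$. Since $B\ge0$, induction shows that $M_\beta$ is a polynomial $\overline M_\beta$ plus exponentially decreasing terms. These polynomials also solve (\ref{mom}), and $\overline M_0=\Pi$.

A polynomial solution of $M'=-MB$ is constant and satisfies $M=M\Pi$. Hence a polynomial solution of (\ref{mom}) is determined by the values $M_\beta(0)\Pi$.

For smooth $F$ on $G_\R$ we have $F*C(x)=\sum_aF(xa^{-1})C(a)$. Its Taylor series is
\[
\sum_a(e^{-Y_a}F)\,C(a)=FB+\sum_{i\ge1}\mathcal L_iF,
\]
where $\mathcal L_i$ collects the finitely many terms that lower weights by $i$. Integration by parts shows that $\mathcal L_i\mathcal T_k\subset\mathcal T_{k+i}$. Also $\partial_t\mathcal T_k\subset\mathcal T_{k+2}$.

\begin{prop}\label{prop:formal}
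There are $U_k\in\mathcal T_k$, with $U_0=h_t\Pi$ and $U_k=0$ for $k<0$, such that for all $k\geq 0$
\begin{equation}\label{formal}
U_kB+\partial_tU_{k-2}+\sum_{i\ge1}\mathcal L_iU_{k-i}=0,
\end{equation}
and such that $\sum_k\int U_k(t,x)x^\beta dx=\overline M_\beta(t)$ for every $\beta$.
\end{prop}

\begin{proof}
We have
\[
\mathcal L_1F=-\sum_i(\mathcal X_iF)C_i,\qquad
\mathcal L_2F=\sum_a\bigl(\tfrac12Y_{a,1}^2F-Y_{a,2}F\bigr)C(a).
\]
Multiplied on the right by $1-\Pi$, equation (\ref{formal}) is equivalent to
\begin{equation}\label{perp}
U_k(1-\Pi)=-\Bigl(\partial_tU_{k-2}+\sum_{i\ge1}\mathcal L_iU_{k-i}\Bigr)B^+ .
\end{equation}
We take this as the definition of $U_k(1-\Pi)$. Multiplied by $\Pi$, equation (\ref{formal}) is automatic for $k=0,1$, because $\Pi C_i\Pi=0$.

Now multiply the equation with index $k+2$ by $\Pi$. For the same reason it involves $U_{k+1}$ only through $U_{k+1}(1-\Pi)$, for which we substitute (\ref{perp}). The terms containing $W=U_k\Pi$ are then
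\[
\partial_tW+(\mathcal L_2W)\Pi-\mathcal L_1\bigl((\mathcal L_1W)B^+\bigr)\Pi .
\]
The terms with $Y_{a,2}$ cancel between $a$ and $a^{-1}$, and by (\ref{Q}) what is left is $(\partial_t+L)W$. So the equation reads
\[
(\partial_t+L)W=F_k,
\]
where $F_k=F_k\Pi\in\mathcal T_{k+2}$ depends only on $U_0,\dots,U_{k-1}$. We solve it by Lemma \ref{lem:solve}, prescribing $\int Wx^\beta dx=\overline M_\beta(0)\Pi$ for $w(\beta)=k$. This defines all $U_k$ inductively, and gives $U_0=h_t\Pi$.

The finite sums $\widetilde M_\beta=\sum_k\int U_kx^\beta dx$ are polynomials in $t$. The field $Y_a$ is skew-adjoint, and $e^{Y_a}x^\beta=(xa)^\beta$, where the series terminates. Integrating (\ref{formal}) against $x^\beta$ and summing over $k$ therefore shows that the $\widetilde M_\beta$ solve (\ref{mom}). By construction $\widetilde M_\beta(0)\Pi=\overline M_\beta(0)\Pi$. Hence $\widetilde M_\beta=\overline M_\beta$.
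\end{proof}

\subsection{The remainder}

We now prove Theorem \ref{thm:heat}. Call a family of kernels $F_t$ \emph{negligible} if
\[
\sum_x|F_t(x)|(1+|x|)^A=O(t^{-A})\quad\text{for every }A .
\]
For this it suffices that $\sup_x|F_t(x)|=O(t^{-A})$ for every $A$ and that each absolute moment of $F_t$ grows at most polynomially in $t$. To see it, split the sum at $|x|=t^K$ with $K$ large.

Write $u_k=U_k(1,\cdot)$. By Borel's lemma, choose smooth functions $V_t$ on $\R^d$ such that
\[
t^{D/2}V_t\circ\delta_{\sqrt t}\sim\sum_kt^{-k/2}u_k\quad\text{in }\mathcal S\text{ as }t\to\infty,
\]
and such that this expansion may be differentiated in $t$. It suffices to show that $E_t=p_t-V_t|_G$ is negligible. We need three properties.
\begin{enumerate}
\item[(a)] \emph{The family $R_t=\partial_tV_t+V_t*C$ is negligible.} Apply Taylor's formula of order $N$ along the curve $x\exp(-\tau\log a)$, $0\le\tau\le1$. The remainder is bounded by the values of $Y_a^NV_t$ on the curve, so it is $O(t^{-(D+N)/2}(1+|x|/\sqrt t)^{-A})$. All terms of lower order cancel by (\ref{formal}).

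\item[(b)] \emph{Every moment $\sum_xE_t(x)x^\beta$ is $O(t^{-A})$ for all $A$.} By Poisson summation, the sum of $V_t(x)x^\beta$ over $\Z^d$ agrees with its integral up to such an error. Now use Proposition \ref{prop:formal}.

\item[(c)] \emph{For all $A\ge0$ we have $\sum_x|E_t(x)||x|^A\ll t^{A/2}$.} This is clear for $V_t$. For $p_t$, Proposition \ref{prop:formal} gives $M_\beta(t)\ll t^{w(\beta)/2}$. If $2\cdot c!$ divides $A$, then $|x|^A\ll\sum_i x_i^{A/w_i}$, and we use the positivity of $p_t$. Other values of $A$ follow by H\"older's inequality.
\end{enumerate}

The derivative of $V_{\tau+\rho}*p_{t-\rho}$ with respect to $\rho$ is $R_{\tau+\rho}*p_{t-\rho}$. Since $\|p_t\|\le1$, property (a) gives $\|V_{\tau+t}-V_\tau*p_t\|\ll\tau^{-A}$. From now on let $\tau=\sqrt t$. As $p_{\tau+t}=p_\tau*p_t$, we obtain for every $A$
\begin{equation}\label{duh}
\|E_{\tau+t}-E_\tau*p_t\|\ll t^{-A}.
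\end{equation}

\emph{A first power saving.} Let $f=e^{-t\Delta}g$ with $\|g\|_2=1$, so that $\langle\Delta f,f\rangle\le1/t$. Write
\[
\sum_yE_\tau(y)f(\cdot\,y)=\sum_yE_\tau(y)\bigl(f(\cdot\,y)-f\bigr)+\Bigl(\sum_yE_\tau(y)\Bigr)f .
\]
By (\ref{path}), (b) and (c), this has norm $O(\sqrt{\tau/t})$. Thus $\|E_\tau*p_t\|\ll t^{-1/4}$, and (\ref{duh}) gives
\begin{equation}\label{first}
\|E_t\|\ll t^{-1/4}.
\end{equation}

\emph{The family $E_\tau*V_t$ is negligible.} We have $E_\tau*V_t(x)=\sum_yE_\tau(y)V_t(y^{-1}x)$. Let $\widetilde Y_i$ be the right invariant field of $\log e_i$. For $y\in G$ we have $\eta_i(y)\ll|y|^{w_i}$, and each $\widetilde Y_i$ applied to $V_t$ gains a factor $t^{-w_i/2}$. Taylor's formula along the one-parameter subgroup through $y$ therefore gives, uniformly in $x$,
\[
V_t(y^{-1}x)=\sum_{l<N}\frac{(-1)^l}{l!}\Bigl(\sum_i\eta_i(y)\widetilde Y_i\Bigr)^lV_t(x)
+O\Bigl(\bigl(|y|/\sqrt t\,\bigr)^N+\bigl(|y|/\sqrt t\,\bigr)^{cN}\Bigr).
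\]
The main term is a polynomial in $y$ with bounded coefficients, so by (b) it contributes $O(t^{-A})$. By (c), the remainder contributes $O(t^{-N/4})$. Here $N$ is arbitrary, and the absolute moments of $E_\tau*V_t$ grow polynomially. This proves the assertion.

\emph{Conclusion.} Substituting $p_t=V_t+E_t$ in (\ref{duh}) now yields
\[
\|E_{t+\sqrt t}\|\le\|E_{\sqrt t}\|\,\|E_t\|+O(t^{-A})\quad\text{for every }A .
\]
So a bound $\|E_t\|\ll t^{-b}$ implies the bound $\|E_t\|\ll t^{-3b/2}$. Starting from (\ref{first}), we get $\sup_x|E_t(x)|\le\|E_t\|\ll t^{-A}$ for all $A$. Together with (c), this shows that $E_t$ is negligible. Theorem \ref{thm:heat} is proved. \qed

\section{The spectral zeta function of a transitive graph}

First let $X$ carry a free action of $G$ as above. By parity, $U_k(t,0)=0$ for odd $k$. Theorem \ref{thm:heat} therefore gives
\begin{equation}\label{diag}
K_X(t)\sim\sum_{k\ge0}b_kt^{-D/2-k}\quad(t\to\infty),\qquad b_0>0 .
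\end{equation}
Split the integral (\ref{def}) at $t=1$. The part over $[1,\infty)$ continues to $\C$, with polar parts $-b_k/(s-D/2-k)$. Since $K_X$ is entire, the part over $[0,1]$ continues with at most simple poles at $0,-1,-2,\dots$, and $1/\Gamma(s)$ cancels these. So $\zeta_X$ has the form stated in Theorem \ref{thm:mero}.

\begin{proof}[Proof of Theorem \ref{thm:mero}]
Let $X$ be infinite and vertex-transitive, and let $v(\rho)$ be the size of a ball of radius $\rho$. We use three known results.
\begin{enumerate}
\item[(i)] If $\liminf v(\rho)/\rho^A<\infty$ for some $A$, then $X$ has polynomial growth \cite{TT}.
\item[(ii)] If $v(\rho)\gg\rho^A$, then the return probability after $l$ steps is $O(l^{-A/2})$ \cite[Sections 4 and 14]{Wo}. Hence $K_X(t)\ll t^{-A/2}$.
\item[(iii)] If $X$ has polynomial growth, then $\operatorname{Aut}(X)$ has a normal subgroup $H$ with finite orbits, such that the group induced on $H\backslash X$ is finitely generated and virtually nilpotent and has finite vertex stabilizers. This is Trofimov's theorem \cite{Tr}, in the form given in \cite{TT}.
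\end{enumerate}

If the growth is not polynomial, then by (i) and (ii) the function $K_X$ decreases faster than any power of $t$. So $\zeta_X$ is entire.

Otherwise let $H$ be as in (iii). Its orbits have a common size $b$ and a common diameter. Give $\overline X=H\backslash X$ the weights $\omega(O,O')$ equal to the number of neighbours in $O'$ of a vertex of $O$. These weights are symmetric. A torsion-free nilpotent subgroup of finite index in the induced group acts freely on $\overline X$ with finitely many orbits. So (\ref{diag}) holds for $\overline X$, where $D$ is the growth degree of $X$.

The Laplacian of $X$ preserves the $H$-invariant functions, and acts on them as the Laplacian of $\overline X$. A function $f$ in the orthogonal complement has mean zero on each orbit. Joining the points of each orbit by paths of bounded length gives $\langle\Delta f,f\rangle\ge\lambda\|f\|_2^2$ with a fixed $\lambda>0$. Decomposing $\delta_v$ accordingly, we find
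\[
K_X(t)=b^{-1}K_{\overline X}(t)+O(e^{-\lambda t}).
\]
Thus (\ref{diag}) holds for $X$ too, and the theorem follows.
\end{proof}

\section{Asymptotics of the zeta functions of the finite quotients}

We prove Theorem \ref{thm:main} by removing one central layer at a time. Let $r=d_c$ and identify $G_c$ with $\Z^r$. The group $G/G_c$ acts freely on $X'=G_c\backslash X$, with finite quotients $X_n'=G(n)G_c\backslash X$. If $c=1$, then $X_n'=X'$ is finite. Put
\[
T=n^{2/c},\qquad D'=D-cr,\qquad P_t(x)=\tr p_t(x),\qquad P^*_t=\sum_{v\in\Z^r}P_t(v).
\]
Let $\theta_n$ and $\theta^*_n$ be the heat traces of $X_n$ and $X_n'$. Since $G(n)$ and $G(n)G_c$ are normal,
\[
\Phi_n(t):=\frac{\theta_n(t)-\theta^*_n(t)}{n^d}=\sum_{x\in G(n)}P_t(x)-n^{-r}\sum_{x\in G(n)G_c}P_t(x).
\]
For $Re(s)>0$ we have
\begin{equation}\label{mellin}
\Gamma(s)\bigl(\zeta_{X_n}(s)-\zeta_{X_n'}(s)\bigr)=n^d\int_0^\infty\Phi_n(t)\,t^s\frac{dt}t .
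\end{equation}

The next lemma separates the scales. The last layer has reached equilibrium before the reduction modulo $n$ becomes visible in any other layer.

\begin{lem}\label{lem:sep}
There is $\lambda>0$ such that $0\le\Phi_n(t)\le me^{-\lambda t/T}$ for all $t>0$. Moreover, for every $A$, all large $n$, and $0<t\le T_1:=T^{1+1/(2c)}$,
\begin{equation}\label{three}
\Phi_n(t)=P_t(0)-n^{-r}P^*_t+\sum_{v\in\Z^r\setminus0}P_t(nv)+O\bigl(n^{-A}\min(1,t)^A\bigr).
\end{equation}
\end{lem}

\begin{proof}
The central group $(\Z/n\Z)^r$ acts on $\ell^2(X_n)$ and commutes with $\Delta$. The difference $\theta_n-\theta^*_n$ is the trace of $e^{-t\Delta}$ on the isotypic components of its non-trivial characters $\chi$. For each such $\chi$ there is $v\in\{0,\dots,n-1\}^r$ with $|\chi(v)-1|\ge1$, and $|v|\ll\sqrt T$. By (\ref{path}), every $f$ in that component satisfies $\|f\|_2^2\ll T\langle\Delta f,f\rangle$. There are at most $mn^d$ eigenvalues, which gives the first claim.

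The error in (\ref{three}) comes from the points $x\in G(n)G_c\setminus G_c$. There are none if $c=1$. Otherwise they satisfy $|x|\ge n^{1/(c-1)}$, which exceeds $\sqrt{T_1}$ by a positive power of $n$. For $t\ge1$ apply Theorem \ref{thm:heat} with $N=0$. For $t\le1$ use the bound
\begin{equation}\label{small}
|p_t(x)|\le\sum_{l\ge\varepsilon|x|}\frac{(t\|C\|)^l}{l!},
\end{equation}
which holds for a fixed $\varepsilon>0$ because $C$ has finite support.
\end{proof}

On the central subspace $\R^r$ the map $\delta_{-1}$ acts as $\pm1$. So for odd $k$ the restriction of $U_k$ to $\R^r$ is odd or zero, and it drops out of every sum over a symmetric set. For the even terms let $g_k(t,v)=\tr U_{2k}(t,v)$, $v\in\R^r$, and define
\[
J_k=g_k(1,0),\qquad I_k=\int_{\R^r}g_k(1,v)\,dv,\qquad\psi_k(\tau)=\sum_{v\in\Z^r\setminus0}g_k(\tau,v),
\]
\[
\phi_k(\tau)=\sum_{v\in\Z^r}g_k(\tau,v)-\int_{\R^r}g_k(\tau,v)\,dv
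=\psi_k(\tau)+J_k\tau^{-D/2-k}-I_k\tau^{-D'/2-k}.
\]
The function $\psi_k$ vanishes to infinite order at $0$. By Poisson summation, $\phi_k$ decreases faster than any power at infinity. Hence
\begin{equation}\label{Z}
\Gamma(s)Z_{c,k}(s)=\int_0^1\psi_k(\tau)\tau^s\frac{d\tau}\tau+\int_1^\infty\phi_k(\tau)\tau^s\frac{d\tau}\tau
+\frac{J_k}{s-D/2-k}-\frac{I_k}{s-D'/2-k}
\end{equation}
defines a meromorphic function on $\C$. For $j<c$ we define $Z_{j,k}$ by the same formula, applied to the action of $G/G_{j+1}$ on $G_{j+1}\backslash X$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a disc $|s|\le S$ with $S\ge1$, and let $N>S+1$. We first take $0<Re(s)<1/2$. Below, $\approx$ means equality up to a function that extends holomorphically to the disc and is $O(T^{S-N})$ there, for $n$ large.

By homogeneity,
\begin{equation}\label{scale}
g_k(T\tau,nv)=T^{-D/2-k}g_k(\tau,v),\qquad n^{-r}T^{-D'/2}=T^{-D/2}.
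\end{equation}
Theorem \ref{thm:heat} with $2N$ terms, together with Poisson summation, gives for $t\ge1$
\begin{equation}\label{PP}
P_t(0)=\sum_{k<N}J_kt^{-D/2-k}+O(t^{-N}),\qquad P^*_t=\sum_{k<N}I_kt^{-D'/2-k}+O(t^{-N}).
\end{equation}

\emph{The range $t\ge T$.} For $T\le t\le T_1$, the same theorem with (\ref{three}), (\ref{scale}) and (\ref{PP}) gives
\[
\Phi_n(t)=\sum_{k<N}T^{-D/2-k}\phi_k(t/T)+O(t^{-N}).
\]
For $t\ge T_1$ this remains true, because $\Phi_n(t)$ and each $\phi_k(t/T)$ are then smaller than any power of $1/t$. Therefore
\begin{equation}\label{p1}
\int_T^\infty\Phi_n(t)t^s\frac{dt}t\approx\sum_{k<N}T^{s-D/2-k}\int_1^\infty\phi_k(\tau)\tau^s\frac{d\tau}\tau .
\end{equation}

\emph{The range $t\le T$.} We integrate the terms of (\ref{three}) separately. The error term contributes $\approx0$. Since $|nv|=\sqrt T|v|$, for $1\le t\le T$ and every $A$ we have
\[
\sum_{v\ne0}P_t(nv)=\sum_{k<N}T^{-D/2-k}\psi_k(t/T)+O\bigl(t^{-N}(t/T)^A\bigr).
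\]
The interval $0<t\le1$ contributes $\approx0$ to the integrals of both sums, by (\ref{small}) and the decay of $\psi_k$. Thus
\begin{equation}\label{p2}
\int_0^T\sum_{v\ne0}P_t(nv)\,t^s\frac{dt}t\approx\sum_{k<N}T^{s-D/2-k}\int_0^1\psi_k(\tau)\tau^s\frac{d\tau}\tau .
\end{equation}
For the two remaining terms write $\int_0^T=\int_0^\infty-\int_T^\infty$ and use (\ref{PP}). We have $P_t(0)=mK_X(t)$ and, if $c\ge2$, $P^*_t=mK_{X'}(t)$. So
\begin{align}
\int_0^TP_t(0)\,t^s\frac{dt}t&\approx m\Gamma(s)\zeta_X(s)+\sum_{k<N}\frac{J_k\,T^{s-D/2-k}}{s-D/2-k},\label{p3}\\
n^{-r}\int_0^TP^*_t\,t^s\frac{dt}t&\approx n^{-r}m\Gamma(s)\zeta_{X'}(s)+\sum_{k<N}\frac{I_k\,T^{s-D/2-k}}{s-D'/2-k}.\label{p4}
\end{align}
If $c=1$, then $P^*_t$ is the heat trace of the finite graph $X'$, and it tends to $1$ exponentially fast. Hence $I_0=1$ and $I_k=0$ for $k\ge1$. In this case (\ref{p4}) holds with $m\zeta_{X'}$ replaced by $\zeta_{X_n'}$, as one sees by integrating the constant $1$ separately.

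Now insert (\ref{p1})--(\ref{p4}) in (\ref{mellin}), and note that $n^dT^{-D/2}=n^{\alpha_c}$. We obtain
\[
\zeta_{X_n}(s)-|X_n|\zeta_X(s)=\bigl[\zeta_{X_n'}(s)-|X_n'|\zeta_{X'}(s)\bigr]
+\sum_{k<N}Z_{c,k}(s)\,n^{\alpha_c+2(s-k)/c}+O(n^dT^{S-N}),
\]
where the bracket is absent if $c=1$. The error is holomorphic in the disc, so the identity holds throughout the disc by analytic continuation. Induction on $c$ gives (\ref{main}).

It remains to describe the leading coefficients, and it is enough to treat $j=c$. Here $g_0(\tau,v)=h_\tau(v)$. From (\ref{Z}) we read off the two representations
\begin{align}
\Gamma(s)Z_{c,k}(s)&=\int_0^\infty\phi_k(\tau)\tau^s\frac{d\tau}\tau&&(Re(s)>D/2+k),\label{right}\\
\Gamma(s)Z_{c,0}(s)&=\sum_{v\in\Z^r\setminus0}\int_0^\infty h_\tau(v)\tau^s\frac{d\tau}\tau&&(Re(s)<D'/2).\label{left}
\end{align}
If $c=1$, then $\phi_0+1$ is the heat trace of $-\sum Q_{ij}\partial_i\partial_j$ on $\R^{d_1}/\Z^{d_1}$. So by (\ref{right}), $Z_{1,0}$ is the zeta function of this flat torus.

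For real $s$ the right side of (\ref{left}) is strictly positive, since $h_\tau(v)\ge0$ and $\tau^{D/2}h_\tau(v)\to h_1(0)>0$. Hence $Z_{c,0}$ is not identically zero. Finally, if $r=1$, then homogeneity and symmetry turn (\ref{left}) into
\[
Z_{c,0}(s)=\zeta\Bigl(\frac{D-2s}c\Bigr)\,\frac2{\Gamma(s)}\int_0^\infty h_\tau(e_d)\,\tau^s\frac{d\tau}\tau,
\]
and this integral converges for $Re(s)<D/2$.
\end{proof}

\section{Special values}

\subsection{The case of $s=0$}

We prove Corollary \ref{cor:trees}. By (\ref{Z}), the function $\Gamma(s)Z_{j,k}(s)$ is regular at $0$, except that for $(j,k)=(1,0)$ it has the polar part $-1/s$. So $Z_{1,0}(0)=-1$, and all other $Z_{j,k}$ vanish at $0$. The expansion (\ref{main}) is uniform on discs, so Cauchy's formula allows us to differentiate it:
\[
\zeta_{X_n}'(0)\sim|X_n|\zeta_X'(0)-2\log n+\sum_{j,k}Z_{j,k}'(0)\,n^{\alpha_j-2k/j}.
\]
Kirchhoff's theorem says that $\log\kappa(X_n)=-\zeta_{X_n}'(0)-\log(mn^d)$, which gives the stated expansion. For $j\ge2$ the point $s=0$ lies in the half-plane of (\ref{left}). So $Z_{j,0}'(0)$ is the value of that positive series at $s=0$. \qed

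\subsection{The Heisenberg group}

We prove Theorem \ref{thm:heis}. Here $m=1$, $(d_1,d_2)=(2,1)$, $(\alpha_1,\alpha_2)=(0,1)$, $G_\R=G_\infty$, and $Q$ is the identity. The first layer gives the unit square torus, for which classically
\[
Z_{1,0}(s)=4(2\pi)^{-2s}\zeta(s)L(s,\chi_{-4}),\qquad e^{-Z_{1,0}'(0)}=\frac{\Gamma(1/4)^4}{16\pi^3}.
\]

The Laplacian has the Taylor series $L-\frac1{12}(\mathcal X_1^4+\mathcal X_2^4)-\cdots$. Since $B=0$, we have $\overline M_\beta(0)=M_\beta(0)=0$ for $\beta\ne0$. The construction of Section 3 therefore gives $U_0=h_t$, $U_1=0$ and
\[
U_2(t)=\frac1{12}\int_0^t\bigl((\mathcal X_1^4+\mathcal X_2^4)h_\tau\bigr)\star h_{t-\tau}\,d\tau .
\]
Let $\pi_\xi$ be the Schr\"odinger representation with central character $e^{2\pi i\xi v}$, where $\xi\ne0$. For Schwartz functions $F$ the character formula \cite{CG} states that
\[
\int_\R F(0,0,v)e^{2\pi i\xi v}dv=|\xi|\tr\pi_\xi(F).
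\]
Put $\gamma=2\pi|\xi|$. In $\pi_\xi$ the operator $L$ is a harmonic oscillator, with simple eigenvalues $\gamma\ell$ for $\ell=1,3,5,\dots$. In the corresponding Hermite basis, each $\mathcal X_i^4$ has diagonal entries $\frac38\gamma^2(1+\ell^2)$. Poisson summation and cyclicity of the trace give
\[
\phi_0(\tau)=\sum_{\xi\in\Z\setminus0}\sum_\ell|\xi|e^{-\tau\gamma\ell},\qquad
\phi_1(\tau)=\sum_{\xi\in\Z\setminus0}\sum_\ell|\xi|\,\frac{\tau\gamma^2(1+\ell^2)}{16}\,e^{-\tau\gamma\ell}.
\]
The second formula reflects the known first correction to the Landau levels of Harper's operator \cite{RB}. Write $\zeta_o(s)=(1-2^{-s})\zeta(s)$. By (\ref{right}),
\begin{align*}
Z_{2,0}(s)&=2(2\pi)^{-s}\zeta(s-1)\,\zeta_o(s),\\
Z_{2,1}(s)&=\frac s8(2\pi)^{1-s}\zeta(s-2)\bigl(\zeta_o(s+1)+\zeta_o(s-1)\bigr).
\end{align*}

By (\ref{Z}), no $Z_{j,k}$ has a pole in $Re(s)<1$. The first formula of Theorem \ref{thm:heis} now follows from (\ref{main}). The values $\zeta(0)=-1/2$, $\zeta(-1)=-1/12$ and $\zeta'(-2)=-\zeta(3)/(4\pi^2)$ give
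\[
Z_{2,0}'(0)=\frac{\log2}{12},\qquad Z_{2,1}'(0)=-\frac{\zeta(3)}{32\pi},
\]
and the second formula follows from Corollary \ref{cor:trees}. \qed

\begin{thebibliography}{99}
\bibitem{Al} G. Alexopoulos, Random walks on discrete groups of polynomial volume growth, Ann. Probab. 30 (2002).
\bibitem{Ba} W. D. Banks, The Alp\"oge--Claude proof of the Riemann hypothesis, arXiv:2612.09198.
\bibitem{BHS} J. Brauchart, D. Hardin, E. Saff, The Riesz energy of the $N$th roots of unity: an asymptotic expansion for large $N$, Bull. Lond. Math. Soc. 41 (2009).
\bibitem{CJK} G. Chinta, J. Jorgenson, A. Karlsson, Zeta functions, heat kernels, and spectral asymptotics on degenerating families of discrete tori, Nagoya Math. J. 198 (2010).
\bibitem{CG} L. Corwin, F. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications I}, Cambridge Univ. Press, 1990.
\bibitem{DH} P. Diaconis, R. Hough, Random walk on unipotent matrix groups, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
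\bibitem{Du} J. Dubout, Zeta functions of graphs, their symmetries and extended Catalan numbers, arXiv:1909.01659.
\bibitem{FS} G. Folland, E. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton Univ. Press, 1982.
\bibitem{FK} F. Friedli, A. Karlsson, Spectral zeta functions of graphs and the Riemann zeta function in the critical strip, Tohoku Math. J. 69 (2017).
\bibitem{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, Bull. Soc. Math. France 101 (1973).
\bibitem{Is} S. Ishiwata, A Berry--Esseen type theorem on nilpotent covering graphs, Canad. J. Math. 56 (2004).
\bibitem{Ka1} A. Katsuda, An extension of the Floquet--Bloch theory to nilpotent groups and its applications, arXiv:2509.16848.
\bibitem{Ka2} A. Katsuda, Heat kernel and closed geodesic asymptotics for nilpotent coverings, arXiv:2607.13890.
\bibitem{KS} M. Kotani, T. Sunada, Albanese maps and off diagonal long time asymptotics for the heat kernel, Comm. Math. Phys. 209 (2000).
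\bibitem{Ly} R. Lyons, Asymptotic enumeration of spanning trees, Combin. Probab. Comput. 14 (2005).
\bibitem{MV} A. Meiners, B. Vertman, Spectral zeta function on discrete tori and Epstein--Riemann conjecture, J. Number Theory 244 (2023).
\bibitem{MP} S. Minakshisundaram, \AA. Pleijel, Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds, Canad. J. Math. 1 (1949).
\bibitem{Mu} D. M\"uller, The zeta function of regular trees, their special values and functional equations, arXiv:2603.11359.
\bibitem{Na} R. Namba, Edgeworth expansions for centered random walks on covering graphs of polynomial volume growth, J. Theoret. Probab. 35 (2022).
\bibitem{RB} R. Rammal, J. Bellissard, An algebraic semi-classical approach to Bloch electrons in a magnetic field, J. Phys. France 51 (1990).
\bibitem{TT} R. Tessera, M. Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, Combinatorica 41 (2021).
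\bibitem{Tr} V. I. Trofimov, Graphs with polynomial growth, Math. USSR-Sb. 51 (1985).
\bibitem{Wo} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Univ. Press, 2000.
\end{thebibliography}

\end{document}
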